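\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{exm}[thm]{Example}
\newtheorem{quest}[thm]{Question}
\numberwithin{equation}{section}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Tor}{Tor}
\newcommand{\kk}{\Bbbk}
\newcommand{\C}{\mathcal C}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\Hc}{\mathcal H}
\newcommand{\T}{\mathcal T}
\newcommand{\af}{\mathfrak a}
\newcommand{\cf}{\mathfrak c}
\newcommand{\mm}{\mathfrak m}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Tolerance complexes and symbolic powers]{Leray numbers of tolerance complexes and regularity of large symbolic powers}
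\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Delta$ be a $d$-Leray simplicial complex. Kim and Lew conjectured that its $t$-tolerance complex is $(\eta(d+1,t+1)-1)$-Leray, where $\eta$ is the Erd\H{o}s--Gallai number. We prove the conjecture for every $d$ and all $t$ large enough in terms of $d$. More precisely, for $d\ge2$ and such $t$, the largest possible Leray number of the tolerance complex is $\binom{t+d}{d}+t+d-1$. As a consequence, we find the largest possible regularity of a high symbolic power of a squarefree monomial ideal of given regularity.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Delta$ be a simplicial complex on a finite set $V$, and let $\kk$ be a field. We say that $\Delta$ is \emph{$d$-Leray} if no induced subcomplex has reduced homology over $\kk$ in dimension $d$ or higher. The least such $d$ is the \emph{Leray number} $L(\Delta)$. Nerves of convex sets in $\mathbb R^d$ are $d$-collapsible, and $d$-collapsible complexes are $d$-Leray \cite{We}. The \emph{$t$-tolerance complex} of $\Delta$ is
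\[
\T_t(\Delta)=\{\sigma\subseteq V\mid \sigma\setminus\tau\in\Delta\text{ for some $\tau$ with }|\tau|\le t\}.
\]
For a nerve, it records the subfamilies that have a common point after discarding at most $t$ members.

Let $\eta(r,s)$ be the largest number of non-isolated vertices in an $r$-uniform hypergraph whose cover number is $s$ and drops whenever an edge is removed. Montejano and Oliveros \cite{MO} proved that if the minimal non-faces of $\Delta$ have at most $d+1$ elements, then those of $\T_t(\Delta)$ have at most $\eta(d+1,t+1)$ elements. The following is a homological version of their theorem.

\begin{conj}[Kim--Lew {\cite[Conjecture 1.3]{KL}}]\label{conj}
If $\Delta$ is $d$-Leray, then $\T_t(\Delta)$ is $(\eta(d+1,t+1)-1)$-Leray.
\end{conj}

Kim and Lew bounded $L(\T_t(\Delta))$ under the stronger assumption that $\Delta$ is $d$-collapsible. Their bound settles the case $d=1$, but it is exponential in $t$ when $d\ge2$. They also obtained the conjectured value for $2$-collapsible complexes when $t=1$. Recently Selvaraja \cite{Se} confirmed the conjecture for several classes of complexes. These include flag complexes when $t\le 3$, complexes with at most $d+1$ facets, and complexes whose Stanley--Reisner ideal is squarefree stable.

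The numbers $\eta(r,s)$ have been studied since Erd\H{o}s and Gallai \cite{EG}; see \cite{Tu,KeL,IK}. All we need about them is the bound of Gy\'arf\'as, Lehel and Tuza \cite{GLT},
\begin{equation}\label{eq_GLT}
\eta(d+1,t+1)\ge\binom{t+d}{d}+t+d .
\end{equation}
Our main result puts no restriction on the complex or on the field.

\begin{thm}[Theorem \ref{thm_main} and Example \ref{exm}]\label{thm_intro}
For every $d\ge2$ there is $t_0(d)$ such that, for all $t\ge t_0(d)$ and all $d$-Leray complexes $\Delta$,
\[
L(\T_t(\Delta))\le\binom{t+d}{d}+t+d-1 .
\]
Equality holds for some $\Delta$. In particular, Conjecture \ref{conj} is true for $t\ge t_0(d)$.
\end{thm}

The Stanley--Reisner ideal of $\T_t(\Delta)$ is the squarefree part of the symbolic power $I_\Delta^{(t+1)}$; see \cite[Section 3]{Se}. The theorem extends to the whole symbolic power.

\begin{thm}[Corollary \ref{cor_symbolic}]
Let $r\ge3$ and $s>t_0(r-1)$. Among non-zero proper squarefree monomial ideals $I$ with $\reg I\le r$, in any number of variables, the maximum of $\reg I^{(s)}$ is $\binom{s+r-2}{r-1}+s+r-2$.
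\end{thm}

We do not compute $t_0(d)$, and we do not settle Conjecture \ref{conj} for smaller $t$.

The proof passes to links of $\T_t(\Delta)$, at a cost of one unit of regularity per vertex, until the ideal becomes an intersection of primes indexed by a system of set pairs. This system has $\binom{t+d}{d}-\delta$ members for some $\delta\ge0$. We must then show that at most $t+d+\delta$ vertices were used. To count them we use Hilbert functions of subspace arrangements, in the spirit of Lov\'asz's proof of the set-pair inequality \cite{Lo}. The Leray hypothesis makes the relevant cover ideals Cohen--Macaulay, and this leaves a surplus proportional to $\delta$. A stability argument shows that the surplus absorbs all error terms.

The paper is arranged as follows. Section \ref{sect_prelim} collects background. Section \ref{sect_links} studies the regularity of links. Section \ref{sect_count} describes the choice of vertices and counts them, and Section \ref{sect_stab} contains the stability argument. The main results are deduced in Section \ref{sect_main}.

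\section{Preliminaries}\label{sect_prelim}

We refer to \cite{HH} for monomial ideals. We may assume that $\kk$ is algebraically closed. Throughout, $d\ge2$ is fixed, $t$ is large, and
\[
r=d+1,\qquad M=\binom{t+d}{d},\qquad N=M+t+d .
\]
Implied constants depend only on $d$. We write $C+v$ and $C-v$ for adding and removing an element.

\subsection{Regularity}
By Hochster's formula, $\reg I_\Delta=L(\Delta)+1$ whenever $I_\Delta\ne0$. The unit ideal has regularity $0$ and the zero ideal has regularity $-\infty$. The regularity of a squarefree monomial ideal does not increase when a variable is set to $0$ or to $1$. An intersection of $m$ monomial primes has regularity at most $m$, by Alexander duality and the Taylor resolution.

\subsection{Hypergraphs}
A \emph{cover} of a hypergraph $H$ is a set meeting all its edges, and $\cov H$ is the least size of a cover. The subhypergraph induced on $U$ is $H[U]$. An edge is \emph{nonlinear over $U$} if at least two of its vertices lie outside $U$.

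Bollob\'as's inequality \cite{Bo} says that if $|A_i|\le a$, $|B_i|\le b$, and $A_i\cap B_j=\emptyset$ exactly when $i=j$, then there are at most $\binom{a+b}{a}$ pairs $(A_i,B_i)$. By the Kruskal--Katona theorem, at most $|\E|^{d/(d-1)}$ sets of size $d$ have all their $(d-1)$-subsets in a given family $\E$.

Call a uniform hypergraph \emph{linearly resolved} if its edge ideal has a linear resolution. This property passes to induced subhypergraphs.

\begin{lem}\label{lem_trace}
Let $H$ be non-empty, $r$-uniform and linearly resolved. Suppose that every edge has exactly one vertex in $Y$, and that every $y\in Y$ lies in an edge. Then:
\begin{enumerate}[\quad\rm(i)]
\item the $d$-uniform hypergraph $\{A\setminus Y\mid A\in H\}$ is linearly resolved;
\item there is a $d$-set $C$ such that $C+y\in H$ for all $y\in Y$.
\end{enumerate}
\end{lem}
\begin{proof}
Every multidegree in the minimal resolution of the edge ideal involves a variable of $Y$. Setting these variables to $1$ gives (i).

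For (ii), induct on $|Y|$, the case $|Y|=1$ being clear. Write the edge ideal as $\sum_y y\cf_y$ and fix $y\in Y$. The ideals $y\cf_y$ and $\sum_{y'\ne y}y'\cf_{y'}$ and their sum all have regularity $r$. So their intersection $y\sum_{y'\ne y}y'(\cf_y\cap\cf_{y'})$ has regularity at most $r+1$. Hence $\sum_{y'\ne y}y'(\cf_y\cap\cf_{y'})$ has an $r$-linear resolution, and the induction hypothesis applies to it.
\end{proof}

\subsection{General linear forms}
For $1\le j\le d$ let $S_j=\kk[z_0,\ldots,z_j]$. Attach to each vertex $v$ a linear form $\ell_v\in S_j$, so that any $j+1$ of them are independent. The value of $j$ will be clear from the context. Put $\ell^D=\prod_{v\in D}\ell_v$, and let $\Lambda_j(F)\subseteq\mathbb P^j$ be defined by $\ell_v=0$ for $v\in F$. This space is empty if $|F|>j$. Otherwise it has dimension $j-|F|$, and $\ell^D$ vanishes on it exactly when $D$ meets $F$.

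Forms of degree $e$ separate any $e+1$ points. We also use the following triangularity principle.
\begin{enumerate}[\quad(T)]
\item Suppose that $|F_i|\le j$ and $|D_i|\le t$ for $1\le i\le n$, and that $D_i$ avoids $F_i$ and meets $F_h$ for all $h<i$. Then the Hilbert function of $\bigcup_i\Lambda_j(F_i)$ in degree $t$ is at least $n$.
\end{enumerate}

By Eagon and Reiner \cite{ER}, the cover ideal of a linearly resolved $c$-uniform hypergraph is Cohen--Macaulay of height $c$. If linear forms are substituted for the variables and the height remains $c$, its minimal resolution stays exact \cite[Theorem 3.5]{BV}.

\begin{lem}\label{lem_CM}
Let $H$ be non-empty and linearly resolved, with $\cov H=m$.
\begin{enumerate}[\quad\rm(i)]
\item If $H$ is $r$-uniform, the forms $\ell^D\in S_d$ of its covers of size $m$ are linearly independent, and $|H|\ge\binom{m+d}{r}$.
\item If $H$ is $d$-uniform, no non-zero form of degree less than $m$ vanishes at all the points $\Lambda_d(C)$, $C\in H$. Hence for $j<m$ these points impose $\binom{j+d}{d}\ge 2j+1$ conditions on forms of degree $j$.
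\end{enumerate}
\end{lem}
\begin{proof}
Substitute the $\ell_v\in S_d$ into the cover ideal. In (i) we get an ideal of colength $|H|$ with the same graded Betti numbers, and it contains no non-zero form of degree less than $m$. In (ii) the quotient is Cohen--Macaulay of dimension one and generically reduced. So we get the ideal of the points.
\end{proof}

Fix one more general linear form $\ell\in S_d$. For a family $X$ of $t$-sets, let $\rk X$ be the dimension of the span of the forms $\ell^\tau$, $\tau\in X$, modulo $\ell$. Thus $\rk X\le dM/(t+d)$. The next lemma is a weak form of Green's restriction theorem \cite{Gr}.

\begin{lem}\label{lem_rank}
If the forms $\ell^\tau\in S_d$, $\tau\in X$, are independent, then $|X|\le\frac{t+d}{d}\rk X$.
\end{lem}
\begin{proof}
Take $t+d$ general linear forms. Their squarefree products of degree $t$ are a basis of $(S_d)_t$. Modulo one of the forms, the products not involving it remain a basis and the others vanish. The span of the $\ell^\tau$ projects isomorphically onto some $|X|$ coordinates. Each coordinate survives for $d$ of the $t+d$ forms, so averaging gives the claim.
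\end{proof}

\section{Regularity of links}\label{sect_links}

Until the end of the proof of Theorem \ref{thm_main}, $H$ is a linearly resolved $r$-uniform hypergraph on $V$. Let $T$ be the ideal generated by the monomials $x^\sigma$ with $\cov H[\sigma]>t$.

A \emph{state} is a pair $(U,Y)$ of disjoint subsets of $V$. The vertices of $U$ are \emph{chosen} and those of $Y$ are \emph{free}. Let $\rho(U,Y)$ be the regularity of the ideal of $\kk[Y]$ obtained from $T$ by setting the chosen variables to $1$ and the variables outside $U\cup Y$ to $0$. The state is \emph{bad} if $|U|+\rho(U,Y)>N$. A \emph{trace} of a free vertex $y$ is a set $C\subseteq U$ with $C+y\in H$.

\begin{lem}\label{lem_moves}
Let $(U,Y)$ be a bad state.
\begin{enumerate}[\quad\rm(i)]
\item For each $y\in Y$, one of $(U+y,Y-y)$ and $(U,Y-y)$ is bad.
\item For each set $B$ with $|B|\le t$, there is an edge $A\subseteq(U\cup Y)\setminus B$ such that $(U\cup A,Y\setminus A)$ is bad.
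\end{enumerate}
\end{lem}
\begin{proof}
Let $\af\ne0$ be the ideal of the state. Part (i) is the standard inequality $\reg\af\le\max\{\reg(\af:y)+1,\ \reg\af|_{y=0}\}$.

For (ii), take the minimal resolution of the edge ideal of $H[(U\cup Y)\setminus B]$. Its basis elements have squarefree multidegrees $G$ and homological degrees $|G|-r$. Setting the chosen variables to $1$ gives a resolution of an ideal containing $\af$. Keep only the multigraded components indexed by monomials of $\af$. The result is a resolution of $\af$ by direct sums of the ideals $\af\cap(x^{G\setminus U})=x^{G\setminus U}(\af:x^{G\setminus U})$. Hence for some $G$,
\[
\reg\af\le r-|G\cap U|+\reg(\af:x^{G\setminus U}).
\]
For any edge $A\subseteq G$, the right side is at most $|A\setminus U|+\reg(\af:x^{A\setminus U})$.
\end{proof}

Passing to the new bad state in (i) is called \emph{querying $y$}. Passing to the one in (ii) is called \emph{requesting an edge avoiding $B$}.

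For the rest of this section assume that $\cov H[U]\ge t$. Let $X=X(U)$ be the family of covers of $H[U]$ of size $t$. These are subsets of $U$, and $|X|\le M$ by Lemma \ref{lem_CM}(i). A set $F$ of free vertices \emph{kills} $\tau\in X$ if some edge of $H[U\cup F]$ avoids $\tau$.

\begin{lem}\label{lem_pair}
Let $y,y'$ be free. Let $f=\sum c_\tau\ell^\tau\in S_d$ be a combination of members of $X$ killed by neither $y$ nor $y'$. If $\ell$ divides $f$, then $c_\tau=0$ for every $\tau$ killed by $\{y,y'\}$.
\end{lem}
\begin{proof}
Put $S=S_d$, with graded maximal ideal $\mm$. For $F\subseteq\{y,y'\}$, let $\af_F\subseteq S$ be generated by the $\ell^D$, where $D\subseteq U$ covers $H[U\cup F]$. Substitute $\ell_v$ for each $v\in U$ in the cover ideal of $H[U+y+y']$. The height remains $r$, so
\[
A=S[y,y']/(\af_{yy'},\ y\af_{y'},\ y'\af_y,\ yy'\af_\emptyset)
\]
is Cohen--Macaulay of dimension $2$. Therefore the finite $S$-module $0:_A(y,y')$ has depth at least $2$. So does its summand $G=(\af_y\cap\af_{y'})/\af_{yy'}$ of degree zero in $y,y'$. Note that $G$ vanishes in degrees less than $t$.

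Write $f=\ell g$. The ideals $\af_y$ and $\af_{y'}$ contain $f$. They define finite sets of points $\Lambda_d(C)$, at which $\ell$ does not vanish. Hence $\mm^ng\subseteq\af_y\cap\af_{y'}$ for some $n$. By the depth condition, multiplication by $g$ extends from $\mm^n\to G$ to $S\to G$. The extension is given by an element of degree $t-1$, so it is zero. Thus $\mm^n$ annihilates the class of $f$ in $G$, and this class is zero.

So $f$ is a combination of covers that $\{y,y'\}$ does not kill. We conclude by Lemma \ref{lem_CM}(i).
\end{proof}

Fix the parameters
\[
\eps=\frac1{10r^2},\qquad\lambda=\lceil t^{1-\eps}\rceil,\qquad\mu=\lceil t^{1-2\eps}\rceil,\qquad\theta=t^{3/2}.
\]
A \emph{cut} is a subfamily of $X$ whose removal lowers $\rk X$. The state is \emph{clean} if every free vertex kills fewer than $\lambda$ members of $X$, and every cut has more than $r\lambda$ members.

\begin{prop}\label{prop_clean}
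In a clean bad state there are families $\C\subseteq\C^+$ of $d$-subsets of $U$ with the following properties.
\begin{enumerate}[\quad\rm(i)]
\item $\rho(U,Y)\le|\C|\le|\C^+|\le|X|$.
\item $H[U]\cup\C^+$ has no cover of size at most $t$. Each $C\in\C^+$ has a \emph{witness}, that is, a $t$-set which avoids $C$ and covers $H[U]\cup(\C^+-C)$.
\item An $r$-set all of whose $d$-subsets lie in $\C$ is an edge of $H$.
\end{enumerate}
\end{prop}
\begin{proof}
If $X=\emptyset$ then $\rho(U,Y)=0$, and we take empty families. Assume $X\ne\emptyset$.

\textsf{Step 1:} A set $F$ of at most $r$ free vertices kills only those covers that are killed by a single vertex of $F$. Induct on $|F|$, and write $F=F'+y+y'$. Let $X'$ consist of the covers killed by no single vertex of $F$. By induction they are killed by neither $F'+y$ nor $F'+y'$. We have $|X\setminus X'|<r\lambda$, and there is no small cut. So each $\tau\in X'$ occurs in a relation modulo $\ell$ among members of $X'$. Lemma \ref{lem_pair}, applied with $U\cup F'$ in place of $U$, shows that $F$ does not kill $\tau$.

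\textsf{Step 2:} No edge $A\subseteq U\cup Y$ that is nonlinear over $U$ avoids a member of $X$. Otherwise the covers avoiding $A$ form a non-empty family, of size less than $r\lambda$ by Step 1. They are exactly the covers whose forms do not vanish on the non-empty space $\Lambda_d(A\cap U)\cap\{\ell=0\}$. So they form a cut, a contradiction.

\textsf{Step 3:} By Step 2, the ideal of the state is $\bigcap_{\tau\in X}P_\tau$, where $P_\tau\neq 0$ is generated by the free vertices that kill $\tau$. By Lemma \ref{lem_trace}(ii), these vertices have a common trace $C(\tau)$ avoiding $\tau$. Let $P_C$ be generated by the free vertices with trace $C$. Then $P_{C(\tau)}=P_\tau$, and $P_C\subseteq P_\tau$ whenever $C$ avoids $\tau$.

Let $\C^+$ be a minimal subfamily of $\{C(\tau)\}$ such that each member of $X$ avoids some member of $\C^+$. Then (ii) holds, and the ideal equals $\bigcap_{C\in\C^+}P_C$. Let $\C\subseteq\C^+$ contain one set for each minimal prime of this ideal. Then (i) holds.

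\textsf{Step 4:} Let $G$ be an $r$-set as in (iii), and suppose that $G\notin H$. Let $Y'$ be the set of free vertices with a trace in $G$. An edge of $H[G\cup Y']$ that is nonlinear over $U$ would meet $U$ inside a member of $\C$. It would then avoid a witness, contrary to Step 2. So Lemma \ref{lem_trace}(ii) gives a $d$-set $C\subset G$ with $P_C\supseteq P_{C'}$ for all $d$-sets $C'\subset G$. This is impossible, since these are distinct minimal primes.
\end{proof}

\section{Choosing and counting vertices}\label{sect_count}

Assume that $\reg T>N$, so that $(\emptyset,V)$ is bad. We pass to a clean bad state in four stages. Let $U_i$ be the set of chosen vertices at the end of Stage $i$. Fix a constant $Q_0$, large in terms of $d$.

\subsection{The four stages}

\subsubsection*{Stage 1}
Request $\mu$ edges, each avoiding the previous ones, and let $U_0$ be their union. Then query, one at a time, free vertices $v$ that lie in at least $\theta$ edges of $H[U+v]$. Stop when no such vertex is left, or when $3t$ vertices have been chosen by queries. Thus $|U_1|=O(t)$. A vertex of $U_1$ is \emph{light} if it lies in fewer than $\theta$ edges of $H[U_1]$. All light vertices belong to $U_0$.

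\subsubsection*{Stage 2}
Put $q=t-\cov H[U]$. While $q>Q_0$, we work in \emph{phases}. A phase that starts with $q=Q$ lasts as long as $q>3Q/4$, and it uses the parameter $p=\lceil\log^2Q\rceil$. There are $O(\log t)$ phases. We take $Q_0$ so large that the sum of $1/(p-1)$ over all phases is at most $1/10$.

In each step, take a minimum cover $D$ of $H[U]$. Enlarge it to a set $D^+$ with $|D^+|<t-Q/2$ that meets all non-empty sets \emph{marked} earlier in the phase. Then do one of the following.
\begin{enumerate}
\item[(2a)] If some free vertex $y$ has $p$ traces that avoid $D^+$ and share a vertex, query $y$. If $y$ is chosen, mark these $p$ traces.
\item[(2b)] Otherwise request $m=r!\,p$ disjoint edges avoiding $D^+$. Their union contains an edge $A$ that is nonlinear over the old set $U$. Mark $A\cap U$.
\end{enumerate}

The set $D^+$ exists for the following reason. If $D$ misses a set marked in some step, then $D$ contains a vertex chosen in that step. A single extra vertex meets all the non-empty sets marked in that step. Finally, $D$ contains fewer than $Q/4$ vertices chosen during the phase, and $|D|<t-3Q/4$.

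The requests in (2b) are allowed because $rm\le Q/2$. If there were no edge $A$, then every edge in the union would have exactly one of its $m$ new vertices. By Lemma \ref{lem_CM}(i), some new vertex and some old vertex would lie together in at least $\binom{m+d}{r}/m^2\ge p$ edges. Then (2a) would apply.

\subsubsection*{Stage 3}
We maintain a set $P\subseteq U$ of \emph{preferred} vertices. Initially $P$ is $U_2$ without the light vertices. While $\cov H[U]<t$, take a minimum cover $D$ of $H[U]$ with $|D\setminus P|$ as small as possible. Then do one of the following.
\begin{enumerate}
\item[(3a)] If some edge $A$ of $H[U]$ is nonlinear over $P$ and avoids $D\cap P$, add its vertices to $P$ and \emph{record} $(A,D)$.
\item[(3b)] Otherwise, if some free vertex $y$ has two traces $C,C'$ avoiding $D$, query $y$. If $y$ is chosen and $C,C'\subseteq P$, call the step \emph{regular}. If $y$ is chosen and, say, $C\not\subseteq P$, add $C+y$ to $P$ and record $(C+y,D)$.
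\item[(3c)] Otherwise request an edge avoiding $D$. If it has the form $C+y$ with $C\subseteq U$, request a second edge avoiding $D+u$, for some $u\in C$. The union of the requested edges contains an edge $A$ that is nonlinear over the old set $U$. Add the union to $P$ and record $(A,D)$.
\end{enumerate}
If there were no edge $A$ in (3c), the second edge would be $C'+y'$ with $C'\ne C$. By Lemma \ref{lem_trace}(ii), one of $y,y'$ would have two traces avoiding $D$. Then (3b) would apply.

\subsubsection*{Stage 4}
While the state is not clean, do the following. If some free vertex kills at least $\lambda$ members of $X$, query it. Otherwise take a cut with at most $r\lambda$ members. For each of its members in turn, if it is still in $X$, request an edge avoiding it.

\smallskip
Every step shrinks $Y$ or enlarges $P$, so the process ends. From now on $U=U_4$, and $\C\subseteq\C^+$ are given by Proposition \ref{prop_clean}. Put $\delta=M-|\C|\ge0$. Since the final state is bad,
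\begin{equation}\label{eq_bad}
|U|>t+d+\delta .
\end{equation}

\subsection{The count}
Take new symbols $y_C$ and put $\Hc=H[U]\cup\{C+y_C\mid C\in\C^+\}$. For a cover $W\subseteq U$ of $\Hc$, define
\[
b=b(W)=\min\Big\{t^{d-1},\ \sum_E t^{d-1-|E|}\Big\},
\]
where $E$ runs over the distinct sets $A\cap W$, $A\in\Hc$, that have fewer than $d$ elements. The main result of this section is

\begin{prop}\label{prop_count}
Let $W\subseteq U$ be a cover of $\Hc$.
\begin{enumerate}[\quad\rm(1)]
\item If $W\supseteq U_1$, then
\[
|U|\le|W|+\tfrac45\delta+O\big((b+|W\setminus U_1|)\log^3t+\mu+\delta t^{-\eps}\big).
\]
\item Suppose that $\delta<\lambda$, $b=0$, $|W|=t+d$, $W\subseteq U_1$, and no vertex of $W$ is light. Then $|U|\le|W|+\delta$.
\end{enumerate}
\end{prop}

For $\F\subseteq\Hc$ and $\Omega\subseteq U$, let $h_j(\F,\Omega)$ be the value at $t$ of the Hilbert function of the variety
\[
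\bigcup\{\Lambda_j(A\cap\Omega)\mid A\in\F,\ A\not\subseteq\Omega\}.
\]
Clearly $h_d(\F,\Omega)\le M$, and $h_j(\Hc,W)=O(b)$ for $j<d$. The variety shrinks when $\F$ shrinks or $\Omega$ grows. To bound the drop of $h_j$ from below, we exhibit forms of degree $t$ that vanish on the new variety and are independent on the old one.

\begin{lem}\label{lem_witness}
There is a set $\Omega$ with $W\subseteq\Omega\subseteq U$ that contains a witness of each member of $\C^+$ and satisfies
\[
h_d(H[U],\Omega)\le\delta-2|\Omega\setminus W|+O(b).
\]
\end{lem}
\begin{proof}
Start with $(\F,\Omega)=(\Hc,W)$ and process the members $C$ of $\C^+$ one at a time. Take a witness $\tau$ of $C$ with $|\tau\setminus\Omega|$ minimal. Put $D=\tau\cap\Omega$ and $Z=\tau\setminus\Omega$, and pass to
\[
\F'=\F-(C+y_C),\qquad\Omega'=\Omega\cup\tau\cup C .
\]
A member $A$ of $\F'$ that avoids $D$ meets $Z$, and hence
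\begin{equation}\label{eq_grow}
|A\cap\Omega|<|A\cap\Omega'| .
\end{equation}
For $0\le j<d$, let $B_j\subseteq\Omega$ be a minimum cover of the sets $A\cap\Omega$ of size at most $j$, where $A\in\F$ avoids $D$. Put $\kappa_j=\min\{|B_j|,|Z|+1\}$ and $\kappa=\kappa_{d-1}$. Since $W$ covers $\Hc$, we have $\kappa_0=0$.

\textbf{Claim 1}: For $1\le j<d$, the number $h_j$ drops by at least $\kappa_j-\kappa_{j-1}$.

We may assume that this difference is positive. At least $\kappa_j-\kappa_{j-1}$ distinct $j$-sets $A\cap\Omega$ avoid $D\cup B_{j-1}$. Consider the multiples of $\ell^{D\cup B_{j-1}}$ by forms of degree $|Z|-\kappa_{j-1}$. They separate $\kappa_j-\kappa_{j-1}$ of the corresponding points, and they vanish on the new variety by \eqref{eq_grow}.

\textbf{Claim 2}: The number $h_d$ drops by at least $1+2(|Z|-\kappa)$.

The form $\ell^\tau$ shows that the drop is at least $1$. So assume that $j=|Z|-\kappa$ is positive, and put $B=B_{d-1}$. Each edge of $H[U]$ avoiding $D\cup B$ has exactly one vertex outside $\Omega$, and this vertex lies in $Z$. These edges form an induced subhypergraph. By Lemma \ref{lem_trace}(i), their intersections with $\Omega$ form a linearly resolved hypergraph $G$.

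Suppose that $G$ has a cover $Z'\subseteq\Omega$ of size at most $j$. Then $\tau'=D\cup B\cup Z'$ covers $H[U]$. It also covers $\C^+-C$. Indeed, processed members lie in $\Omega$ and so meet $D$, while an unprocessed member that avoids $D$ meets $Z$ and hence $B$. By Proposition \ref{prop_clean}(ii), $\tau'$ is a witness of $C$. It lies in $\Omega$, contrary to the choice of $\tau$.

Thus $\cov G>j$. The multiples of $\ell^{D\cup B}$ by forms of degree $j$ vanish on the new variety by \eqref{eq_grow}. Now Lemma \ref{lem_CM}(ii) proves Claim 2.

If $C\not\subseteq\Omega$ then $\kappa\ge1$. Hence $|\Omega'\setminus\Omega|\le|Z|+d\kappa$, and $h_d$ drops by at least $1+2|\Omega'\setminus\Omega|-2r\kappa$. By Claim 1, the numbers $\kappa$ add up to $O(b)$ over all steps. Since $|\C^+|\ge M-\delta$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_count}]
Take $\Omega$ from Lemma \ref{lem_witness}, and put $n=|\Omega\setminus W|$ and $\beta=h_d(H[U],\Omega)$. Thus
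\begin{equation}\label{eq_budget}
\beta\le\delta-2n+O(b).
\end{equation}

\textsf{Step 1: Stage 4.} The size of $X$ starts at most at $M$ and ends at least at $M-\delta$. So at most $\delta/\lambda$ vertices are chosen by queries. Each cut that we treat lowers $\rk X$. By Lemma \ref{lem_rank}, we treat at most $d\delta/(t+d)$ cuts. Hence Stage 4 chooses $O(\delta t^{-\eps})$ vertices, and none if $\delta<\lambda$.

\textsf{Step 2: Steps of type} (2b). At most $|W\setminus U_1|$ of them choose a vertex of $W$. In the others, the marked set contains $A\cap W$. In particular it is non-empty, and its space $\Lambda_{d-1}$ lies in the variety defining $h_{d-1}(\Hc,W)$. By (T), applied with the sets $D^+$, each phase has $O(b)$ such steps. So steps of type (2b) choose $O((b+|W\setminus U_1|)\log^3t)$ vertices in all.

\textsf{Step 3: Steps of type} (2a). Consider the steps of one phase that choose a vertex outside $\Omega$. Their marked traces give points of the variety defining $\beta$. The multiples of $\ell^{D^+}$ of degree $t$ vanish at the points of earlier steps, and they separate the $p$ points of the current step. So there are at most $\beta/p$ such steps in the phase, and at most $\beta/10$ in all.

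\textsf{Step 4: Recorded pairs.} For the $i$-th recorded pair $(A_i,D_i)$, put $E_i=A_i\cap P$, with $P$ taken before the step. Then $|E_i|<d$, and $E_i$ avoids $D_i$. The sets $A_i\setminus E_i$ are pairwise disjoint and avoid the initial set $P$. So at most $|W\setminus U_1|+r\mu$ of them meet $W\cup U_0$. Discard these pairs.

For the remaining pairs, $A_i\setminus E_i$ avoids $U_2$, and $E_i\supseteq A_i\cap W$. The set $D_j$ meets every earlier $A_i$. It has at most $Q_0$ vertices outside $U_2$, because $\cov H[U_2]\ge t-Q_0$. So $D_j$ misses at most $Q_0$ of the earlier sets $E_i$. By greedy colouring, the pairs split into $Q_0+1$ classes to each of which (T) applies. Hence $O(b)$ pairs remain. Each record adds at most $2r$ vertices to $P$, so $P$ gains $O(b+|W\setminus U_1|+\mu)$ vertices during Stage 3.

\textsf{Step 5: Regular steps.} Let $\Omega^*$ be the union of $\Omega$ and the final set $P$. We go through the regular steps in reverse order, enlarging $\Omega^*$. Consider a step which starts with the chosen set $U'$ and the preferred set $P'$, uses the cover $D$, and chooses $y$. If $y\in\Omega^*$, do nothing. Otherwise put $D'=D\cap\Omega^*$ and $Z=D\setminus\Omega^*$, and add $Z+y$ to $\Omega^*$. We claim that
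\[
h_d(H[U'+y],\Omega^*)-h_d(H[U'],\Omega^*\cup Z+y)\ge\tfrac32(|Z|+1).
\]

Since (3a) did not apply, each edge of $H[U']$ that avoids $D'$ consists of $d$ vertices of $P'$ and one vertex of $Z$. So all multiples of $\ell^{D'}$ of degree $t$ vanish on the new variety. Note that $t-|D'|\ge|Z|+1$.

If $Z=\emptyset$, these forms separate the points of the two traces of $y$, and the drop is at least $2$. Let $Z\ne\emptyset$. The edges just described form an induced subhypergraph, so their intersections with $P'$ form a linearly resolved hypergraph. Its cover number exceeds $|Z|$, as otherwise we could replace $Z$ in $D$ by preferred vertices. By Lemma \ref{lem_CM}(ii), the drop is at least $2|Z|+1\ge\frac32(|Z|+1)$. This proves the claim.

Let $n'$ be the total number of vertices added to $\Omega^*$. For the final set $\Omega^*$ we obtain
\begin{equation}\label{eq_regular}
\tfrac32n'+h_d(H[U_2],\Omega^*)\le\beta .
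\end{equation}

\textsf{Step 6: Proof of} (1). Apart from the error terms of Steps 1, 2 and 4, the set $U\setminus W$ has at most
\[
n+\tfrac1{10}\beta+n'\le n+\tfrac{23}{30}\beta
\]
elements. By \eqref{eq_budget}, this is at most $\frac45\delta+O(b)$.

\textsf{Step 7: Proof of} (2). Now no member of $\Hc$ is nonlinear over $W$, and $W$ lies in the initial set $P$. So there are no steps of type (2b) and no records, and Stage 4 chooses nothing. Moreover, $\C$ consists of all but $\delta$ of the $d$-subsets of $W$.

Let $z\in U_1\setminus W$ be a vertex that is not light. Then $C+z\in H$ for at least $\theta>\delta$ sets $C\subseteq W$. One of these sets lies in $\C$, and its witnesses contain $z$. Hence $z\in\Omega$.

The points of the $d$-subsets $C$ of $W$ impose independent conditions in degree $t$, as the forms $\ell^{W\setminus C}$ show. So here $h_d$ simply counts distinct sets $A\cap W$. Let $n_0$ be the number of light vertices outside the final set $\Omega^*$. Their edges in the initial matching meet $W$ in $n_0$ pairwise disjoint $d$-sets. By \eqref{eq_regular}, $n'\le\frac23(\beta-n_0)$.

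The traces marked in a step of type (2a) share a vertex, so at most one of them is among those $n_0$ sets. The argument of Step 3 therefore gives at most $(\beta-n_0)/(p-1)$ vertices outside $\Omega$ per phase, and at most $(\beta-n_0)/10$ in all. Using \eqref{eq_budget} with $b=0$, we get
\[
|U\setminus W|\le n+n_0+\tfrac{23}{30}(\beta-n_0)\le n+\beta\le\delta .\qedhere
\]
\end{proof}

\begin{cor}\label{cor_delta}
We have $\delta\le t^{d-1}\log^4t$.
\end{cor}
\begin{proof}
The hypergraph $\Hc$ has a cover of size $O(t)$ inside $U$. If $\C^+\ne\emptyset$, take a member of $\C^+$ together with its witness. Otherwise, either $U=U_1$, or the cover number of the chosen set was at most $t$ before the last $O(\log^2t)$ vertices were chosen.

Let $W$ be the union of such a cover and $U_1$. Then \eqref{eq_bad} and Proposition \ref{prop_count}(1) give $\delta/5\le O(t^{d-1}\log^3t+\delta t^{-\eps})$.
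\end{proof}

\section{Stability}\label{sect_stab}

In this section we use Corollary \ref{cor_delta} to show that $\C$ is close to a complete hypergraph, and that Stage 1 has essentially found its vertex set. Fix a witness $\tau_C$ for each $C\in\C$. The first lemma refines the random-order proof of Bollob\'as's inequality \cite{Ka}.

\begin{lem}\label{lem_core}
There is a set $W_0\subseteq U$ of size $t+d-e$, where $0\le e=O(\delta/t^{d-1})$, such that only $O(\delta)$ of its $d$-subsets are missing from $\C$.
\end{lem}
\begin{proof}
For $C\in\C$, let $K(C)$ consist of $C$ and the vertices $x$ for which all $d$-subsets of $C+x$ lie in $\C$. Then $K(C)\subseteq C\cup\tau_C$. Put
\[
\nu(C)=|\tau_C\setminus K(C)|=t+d-|K(C)| .
\]

\textsf{Step 1:} We show that $\sum_C\nu(C)=O(t\delta)$. Give the vertices independent uniform times in $[0,1]$. Let $\mathsf A_C$ be the event that all of $C$ precedes all of $\tau_C$. These events are disjoint and have probability $1/M$ each. So the probability that none occurs is $\delta/M$.

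Call a vertex \emph{early} if its time is at most $c/t$, where $c>0$ is a small constant. For $x\in\tau_C\setminus K(C)$, pick $v\in C$ with $C+x-v\notin\C$. Let $\mathsf B_{C,x}$ be the event that the following all hold:
\begin{enumerate}[\quad\rm(a)]
\item the vertices of $C+x$ are early, and $v$ is the last of them;
\item no vertex of $\tau_C-x$ is early;
\item every member of $\C$ consisting of early vertices lies in $C+x$.
\end{enumerate}
By Bollob\'as's inequality, a set $E$ lies in $O(t^{d-|E|})$ members of $\C$. So, given (a), conditions (b) and (c) fail with probability $O(c)$. Hence $\mathsf B_{C,x}$ has probability at least a constant times $t^{-d-1}$. At most $d+1$ of the events $\mathsf B_{C,x}$ occur together, since (c) leaves $d+1$ choices for $C$ and (b) then determines $x$.

Suppose that $\mathsf B_{C,x}$ and $\mathsf A_{C'}$ both occur. Then $C'\ne C$, because $x$ precedes $v$. So $\tau_{C'}$ meets $C$, and all of $C'$ precedes $v$. By (c), $C'=C+x-v$, which is absurd. Therefore $t^{-d-1}\sum\nu(C)=O(\delta/M)$, as required.

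\textsf{Step 2:} Call $C,C'\in\C$ \emph{neighbours} if $|C\cup C'|=d+1$ and $C'\subseteq K(C)$. This relation is symmetric, and each member has $O(t)$ neighbours. If $C,C'$ are neighbours and $z\in K(C)\setminus C'$, then $(C\cap C')+z\in\C$, so $z\in\tau_{C'}$. Thus $|K(C)\setminus K(C')|\le\nu(C')$.

We count the pairs $(C_0,C)$ where $C_0\in\C$ and $C$ is a $d$-subset of $K(C_0)$ outside $\C$. Transform $C_0$ into $C$ by at most $d$ exchanges of one element. Let $C_0,\ldots,C_i$ be the longest initial segment that is a walk of neighbours. Then $i<d$, and the next vertex to enter lies in $K(C_0)\setminus K(C_i)$. This set has at most $\nu(C_1)+\cdots+\nu(C_i)$ elements.

By Step 1, there are $O(t^i\cdot t\delta)$ choices for the walk together with that vertex. There are $O(t^{d-i-1})$ choices for the rest of $C$. So there are $O(t^d\delta)$ pairs. Since $|\C|\ge M/2$, averaging gives $C_0$ such that $W_0=K(C_0)$ has both required properties.
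\end{proof}

Call a $d$-subset of $W_0$ \emph{missing} if it is not in $\C$. For a $(d-1)$-set $E\subseteq W_0$, let $\Gamma(E)$ be the set of $w$ such that $E+w$ is missing. Let $C\in\C$ be a subset of $W_0$. Since $\tau_C$ meets every other member of $\C$,
\begin{equation}\label{eq_Gamma}
W_0\setminus(C\cup\tau_C)\subseteq\Gamma(C-u)\qquad\text{for all }u\in C .
\end{equation}
Put $j(C)=|\tau_C\setminus W_0|=e+|W_0\setminus(C\cup\tau_C)|$. Summing over all such $C$, and using Lemma \ref{lem_core} and \eqref{eq_Gamma}, we get
\begin{equation}\label{eq_sumj}
\sum_C j(C)=O(t\delta).
\end{equation}

\begin{lem}\label{lem_typical}
There is a set $W_1\subseteq U$ with $|W_1|=O(\delta t^{5/4-d})$ such that all but $O(\delta t^{1-\eps})$ of the $d$-subsets $C$ of $W_0$ satisfy $C\in\C$ and $\tau_C\subseteq W_0\cup W_1$.
\end{lem}
\begin{proof}
Put $g=\lceil t^\eps\rceil$, and note that $e\le g$. Let $\E$ be the family of $(d-1)$-sets $E\subseteq W_0$ with $|\Gamma(E)|\le g$ and $e+|\Gamma(E)|\ge1$. Then $|\E|=O(\delta)$. For $e=0$ this holds because few sets are missing, and for $e\ge1$ it holds because $t^{d-1}=O(\delta)$.

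For $F\subseteq W_0$, consider the family of sets $A\setminus W_0$, where $A\in H[U]\cup\C^+$ and $A\cap W_0=F$. Take a minimal subfamily having the same covers of size at most $2g$, and let $R(F)$ be its union. By Bollob\'as's inequality, $|R(F)|=O(g^r)$. If a set $Z$ of size at most $2g$ covers the family and $Z-z$ does not, then $z\in R(F)$.

Let $\E_z$ consist of the $E\in\E$ such that $z\in R(F)$ for some $F\subseteq E\cup\Gamma(E)$ with $|F|\le r$. Then $\sum_z|\E_z|=O(\delta g^{2r})$.

Discard the missing sets $C$, and the sets $C$ that contain some $E$ with $|\Gamma(E)|>g$. This removes $O(\delta t/g)$ sets. Let $C$ be one of the remaining sets and let $z\in\tau_C\setminus W_0$. We claim that $C-u\in\E_z$ for every $u\in C$.

By \eqref{eq_Gamma}, $C-u\in\E$ and $j(C)\le2g$. By Proposition \ref{prop_clean}(ii), the set $\tau_C-z+u$ avoids some $A\in H[U]\cup\C^+$. Then $A\cap\tau_C=\{z\}$. By \eqref{eq_Gamma}, the set $F=A\cap W_0$ lies in $(C-u)\cup\Gamma(C-u)$. Taking $Z=\tau_C\setminus W_0$ above gives $z\in R(F)$. This proves the claim.

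Let $W_1$ be the set of $z$ with $|\E_z|\ge(t/g^{2r+1})^{d-1}$. Its size is as stated, because $\eps(2r+1)d<1/4$. By the claim, the number of remaining sets $C$ with $\tau_C\not\subseteq W_0\cup W_1$ is at most
\[
\sum_{z\notin W_1}|\E_z|^{d/(d-1)}\le\frac{t}{g^{2r+1}}\sum_z|\E_z|=O(\delta t/g).\qedhere
\]
\end{proof}

\begin{lem}\label{lem_stage1}
If $\delta\le t^{5/4}$, then
\[
|U_1\setminus W_0|=O(\mu+\delta t^{-1/2})\qquad\text{and}\qquad|W_0\setminus U_1|=O(\delta/\mu).
\]
If $\delta<\lambda$, then $W_0\subseteq U_1$ and no vertex of $W_0$ is light.
\end{lem}
\begin{proof}
\textsf{Step 1:} Let $z\in U_1\setminus W_0$ be a vertex that is not light. Let $n_z$ be the number of $C\in\C$ with $C\subseteq W_0$ and $z\in\tau_C$. Consider the pairs $(A,C)$, where $A$ is an edge of $H[U_1]$ through $z$ and $C$ is a $d$-set with $A\cap W_0\subseteq C\subseteq W_0$. Give such a pair the weight $t^{-i}$, where $i=|A\setminus W_0|-1$. The total weight is at least a constant times $\theta$.

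Since $|U_1|=O(t)$, each $C$ carries weight $O(1)$. If $C\in\C$ and $z\notin\tau_C$, then one of the $i$ other vertices of $A\setminus W_0$ lies in $\tau_C$. In that case $C$ carries weight $O(j(C)/t)$. By \eqref{eq_sumj}, $\theta=O(\delta+n_z)$, and so $\theta=O(n_z)$.

By \eqref{eq_sumj} again, there are $O(t\delta/\theta)$ such vertices $z$. This proves the first estimate. It also shows that Stage 1 chose fewer than $3t$ vertices by queries. A vertex $v\in W_0\setminus U_1$ was free at the end of Stage 1, since it was chosen later. Hence it lies in fewer than $\theta$ edges of $H[U_1+v]$.

\textsf{Step 2:} For $v\in W_0$, let $m(v)$ be the number of missing sets containing $v$. Let $G\subseteq W_0\cap U_1$. By Proposition \ref{prop_clean}(iii), the number of $d$-sets $C\subseteq G-v$ with $C+v\notin H$ is at most
\begin{equation}\label{eq_nonedges}
O(\delta)+m(v)|G| .
\end{equation}
By \eqref{eq_sumj}, some witness has only $O(t^{1/4})$ vertices outside $W_0$. It meets the $\mu$ disjoint edges of Stage 1, so we can take $|G|=\lceil\mu/2\rceil$. Note that $\mu^d$ is of larger order than both $\theta$ and $\delta$. So Step 1 and \eqref{eq_nonedges} show that $m(v)$ is at least a constant times $\mu^{d-1}$ for every $v\in W_0\setminus U_1$. This proves the second estimate.

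\textsf{Step 3:} If $\delta<\lambda$, we can now take $|G|\ge t/2$. Then \eqref{eq_nonedges} is $o(t^d)$ for every $v\in W_0$. So every such $v$ lies in at least $\theta$ edges of $H[U_1+v]$. Hence $v\in U_1$, and $v$ is not light.
\end{proof}

\section{Tolerance complexes and symbolic powers}\label{sect_main}

We are now ready to prove the main result.

\begin{thm}\label{thm_main}
Let $d\ge2$, and let $t$ be large enough in terms of $d$. If $\Delta$ is $d$-Leray, then $L(\T_t(\Delta))\le N-1$.
\end{thm}
\begin{proof}
We first reduce to the setting of Section \ref{sect_links}. We may assume that $\Delta$ is not void. Join $\Delta$ with a simplex on a set $V'$ of $t+r$ new vertices, and then add all sets of size at most $d$ as faces. The resulting complex $\Delta'$ is $d$-Leray, and $\T_t(\Delta)$ is the link of $V'$ in $\T_t(\Delta')$. So it suffices to treat $\Delta'$.

The minimal non-faces of $\Delta'$ form a linearly resolved $r$-uniform hypergraph $H$, and the Stanley--Reisner ideal of $\T_t(\Delta')$ is $T$. Suppose that $\reg T>N$. Then Sections \ref{sect_count} and \ref{sect_stab} apply. We contradict \eqref{eq_bad} in each of two cases.

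\textbf{Case 1}: $\delta<\lambda$. Then $e=0$, so $|W_0|=t+d$. We claim that every $A\in\Hc$ has at least $d$ vertices in $W_0$. Otherwise, $A\cap W_0$ lies in a $(d-1)$-set $E\subseteq W_0$. Fix $u\in E$, and let $x\in W_0\setminus E$.

If $C=E+x$ is not missing, then $\tau_C$ meets $A$ outside $W_0$, so $j(C)\ge1$. By \eqref{eq_Gamma}, some set $C-u+w$ is missing. In either case $x$ lies in a missing set. So at least $(t+1)/d$ sets are missing, which contradicts Lemma \ref{lem_core}.

Thus $W_0$ covers $\Hc$ and $b(W_0)=0$. By Lemma \ref{lem_stage1}, Proposition \ref{prop_count}(2) applies. It gives $|U|\le t+d+\delta$.

\textbf{Case 2}: $\delta\ge\lambda$. Put $W=W_0\cup W_1\cup U_1$. By Corollary \ref{cor_delta} and Lemma \ref{lem_typical}, $|W|=O(t)$. Also $\mu=O(\delta t^{-\eps})$, and
\[
|W|\le t+d+O(\delta t^{-\eps}),\qquad|W\setminus U_1|=O(\delta t^{-\eps}).
\]
For $\delta\le t^{5/4}$, these bounds follow from Lemmas \ref{lem_typical} and \ref{lem_stage1}. For larger $\delta$, they follow from $|W|=O(t)$.

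Call a $d$-set $C\subseteq W_0$ \emph{typical} if $C\in\C$ and $\tau_C\subseteq W$. By Lemma \ref{lem_typical}, only $O(\delta t^{1-\eps})$ sets are not typical. In particular, a typical set exists, and so $W$ covers $\Hc$.

To estimate $b(W)$, consider the pairs $(E,C)$, where $E$ occurs in the definition of $b(W)$ and $C$ is a $d$-set with $E\cap W_0\subseteq C\subseteq W_0$. Give such a pair the weight $t^{-1-m}$, where $m=|E\setminus W_0|$. Then $b(W)$ is at most a constant times the total weight.

Each $C$ carries weight $O(1/t)$. If $C$ is typical, then $\tau_C$ meets $E$, necessarily outside $W_0$. In that case $C$ carries weight $O(j(C)/t^2)$. By \eqref{eq_sumj}, $b(W)=O(\delta t^{-\eps})$. Proposition \ref{prop_count}(1) now gives
\[
|U|\le t+d+\tfrac45\delta+O(\delta t^{-\eps}\log^3t)\le t+d+\delta .\qedhere
\]
\end{proof}

The next example adds edges to the hypergraph of \cite{GLT}. It shows that the bound is attained.

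\begin{exm}\label{exm}
Let $|W|=t+d$. Let $H$ consist of all $r$-subsets of $W$, together with an edge $C+y_C$ for each $d$-subset $C$ of $W$. Here the $y_C$ are distinct new vertices, so $H$ has $N$ vertices. List the $r$-subsets of $W$ first, in lexicographic order. Then the edge ideal $I$ has linear quotients, so $I=I_\Delta$ for a $d$-Leray complex $\Delta$.

In a cover, each $y_C$ can be replaced by a vertex of $C$. It follows that $\cov H>t$. On the other hand, $W\setminus C$ covers every edge except $C+y_C$. So deleting any vertex leaves a hypergraph with a cover of size $t$. Hence $\T_t(\Delta)$ is the boundary of a simplex with $N$ vertices, and its Leray number is $N-1$.
\end{exm}

Together with \eqref{eq_GLT}, this completes the proof of Theorem \ref{thm_intro}. To pass to symbolic powers, we use a squarefree variant of the expansion functor of Bayati and Herzog \cite{BH}.

\begin{cor}\label{cor_symbolic}
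Let $d\ge2$ and $t\ge t_0(d)$. If $I$ is a non-zero proper squarefree monomial ideal with $\reg I\le d+1$, then $\reg I^{(t+1)}\le N$. Equality holds for the ideal of Example \ref{exm}.
\end{cor}
\begin{proof}
Write $I=I_\Delta\subseteq R=\kk[V]$, and let $n$ be large. Let $\Delta'$ consist of the subsets of $V\times[n]$ that project to faces of $\Delta$. Each induced subcomplex of $\Delta'$ is homotopy equivalent to its projection, so $\Delta'$ is $d$-Leray.

For an $\mathbb N^V$-graded $R$-module $G$, define a multigraded module $\Theta G$ over $\kk[V\times[n]]$ by $(\Theta G)_\gamma=G_\alpha$, where $\alpha_v=|\{i\mid\gamma_{v,i}>0\}|$. The functor $\Theta$ is exact, and it sends $I^{(t+1)}$ to the Stanley--Reisner ideal of $\T_t(\Delta')$. It sends $R(-\alpha)$ to a product of squarefree Veronese ideals in disjoint sets of variables, which has an $|\alpha|$-linear resolution.

Let $F$ be the minimal resolution of $I^{(t+1)}$, and let $q=\reg I^{(t+1)}$. The linear strands below the $q$-th form a subcomplex $F'$. The groups $\Tor_i(\Theta F',\kk)_j$ vanish for $j-i\ge q$. The groups $\Tor_i(\Theta(F/F'),\kk)_j$ vanish for $j-i\ne q$. They do not all vanish, since $F/F'$ is not exact and $n$ is large. The long exact sequence of $\Tor$ gives $\reg\Theta I^{(t+1)}\ge q$. Hence $q\le N$ by Theorem \ref{thm_main}.

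In Example \ref{exm}, the product of all $N$ variables is a minimal generator of $I^{(t+1)}$. So equality holds there.
\end{proof}

When $d$ is large compared with $t$, the bound \eqref{eq_GLT} is not sharp \cite{Tu}, so some lower bound on $t$ is to be expected in Theorem \ref{thm_main}. Tuza asked whether equality holds in \eqref{eq_GLT} for all $t\ge d$. This suggests the following.

\begin{quest}
Does Theorem \ref{thm_main} hold for all $t\ge d$?
\end{quest}

\end{document}
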